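# A short proof for games with finite knowledge gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coordination games with imperfect information become decidable when the current state is common knowledge infinitely often on every play. Berwanger and Mathew proved that such games can be recognised in nondeterministic logarithmic space, that solving them is NExpTime-complete, and that exponential memory suffices for winning.

We give a short proof of these results. A backward walk in a small graph bounds the time that can pass without common knowledge. A ranking argument then shows that the players can restart a winning strategy whenever common knowledge returns. No auxiliary game or determinacy theorem is needed.

The argument also corrects an auxiliary estimate of the original article: the maximal length of a knowledge gap depends on the number of players.

## 1. Introduction

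The components of a distributed system have to meet a common specification, although each of them sees only part of the execution. Constructing such components amounts to finding a joint winning strategy for a team that plays against Nature with imperfect information. In general, no algorithm can do this [14, 15]. The classical way to regain decidability is to order the players by the information they hold [5, 9, 11].

Berwanger and Mathew [3], extending their preliminary report [2], found a condition of a different kind. It lets information flow in any direction, provided that on every play the current state is common knowledge at infinitely many rounds. They call this *recurring common knowledge of the state*. Their main result has three parts:

1. Whether a game has recurring common knowledge of the state is decidable in NLogSpace.
2. For such games, with parity conditions or with observable conditions given by deterministic parity automata, the existence of a joint winning strategy is NExpTime-complete.
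3. If the players can win, they can do so with finite-state strategies of exponential size, which can be constructed in 2-ExpTime.

We know of no proof other than the original one, which has three stages. First, a play that lacks common knowledge is turned into one that lacks mutual knowledge, by an induction over a tree of ambiguous histories and König's lemma. Next, the witnesses of ambiguity are rearranged into a *fork tree* of width two, which a co-Büchi automaton can guess. Finally, the game is unravelled and contracted to an *abridged game* with perfect information. Strategies are transferred between the two games with the help of positional determinacy.

In this article, we derive all the upper bounds from two short arguments. Theorem 3.1 replaces the first two stages: it follows a knowledge gap backwards and remembers only one player and two states. Lemma 5.2 replaces the abridged game: it selects one history of a winning strategy for each state, so that the players may forget their past and continue from the selected history.

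Several ingredients come from earlier work. The graph in Section 3 is that of the automaton in [3, Proposition 7.2], with a player added to each node. The two cases of our backward step occur in [3, Lemma 6.1], and our strategies store the same data as those of [3, Proposition 8.5]. Ordinal ranks and the choice of minimal representatives are the signature method for the μ-calculus and parity games [8, 17, 19]. Berwanger, Mathew, and Ramanujam [4] applied this method to distributed strategies, and Bollig et al. [7] recently used it for synthesis under message adversaries. The NExpTime lower bound is due to Peterson, Reif, and Azhar [13]; like [3], we use the reduction of Bernstein, Zilberstein, and Immerman [6]. Our contribution is to combine these ideas so that the intermediate constructions disappear.

The only results used without proof are the NLogSpace-completeness of graph reachability [12], the closure of NLogSpace under complement [10, 18], and Theorem 2.1 on tilings.

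## 2. Basic notions

### 2.1. Coordination games

We use the model of [3]. There are $n$ players. Player $i$ has a finite nonempty set $A^i$ of actions, and $A$ is the set of action profiles $a=(a^1,\dots,a^n)$. A *game graph* $G$ consists of a set $V$ of $m$ states, an initial state $v_0$, a set $E\subseteq V\times A\times V$ of *moves*, and an observation function $\beta^i\colon V\to B^i$ for each player. Every state has an outgoing move for every profile. All these data are listed explicitly in the input.

A *path* is a finite sequence $\pi=u_0\,a_1u_1\dots a_\ell u_\ell$ of consecutive moves whose first state $u_0$ is reachable from $v_0$. Its length is $\ell$, it is *trivial* if $\ell=0$, and we write $\mathrm{last}(\pi)=u_\ell$. If $\tau$ starts at $\mathrm{last}(\pi)$, then $\pi\tau$ is the concatenation, with the shared state written once. A *history* is a path from $v_0$, and a *play* is an infinite sequence of consecutive moves from $v_0$.

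Two moves $(u,a,v)$ and $(u',b,v')$ *look alike* to Player $i$ if $a^i=b^i$ and $\beta^i(v)=\beta^i(v')$. Two paths are *indistinguishable* to Player $i$, written $\pi\sim^i\rho$, if they have the same first state and the same length, and their corresponding moves look alike to this player.

A *strategy* $s^i$ maps histories to $A^i$ and is constant on $\sim^i$-classes. A history or play *follows* a strategy profile $s$ if each of its action profiles is the value of $s$ at the preceding history. A strategy is *finite-state* if it is implemented by a deterministic automaton whose states are labelled with actions. In each round, the automaton plays its current label and then reads the new observation.

A *parity condition* is given by priorities $\gamma\colon V\to\mathbb N$. A play is winning if the least priority that it visits infinitely often is even. We do not require that the players observe priorities. A profile $s$ is a *joint winning strategy* if all plays that follow it are winning.

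### 2.2. Domino tilings

An instance of the tiling problem consists of a finite set $D$, relations $E_H,E_V\subseteq D\times D$, an element $d_0\in D$, and a positive integer $L$ in binary. A *tiling* is a map $f$ from the square $Z=\{0,\dots,L-1\}^2$ to $D$ such that $f(0,0)=d_0$ and

$$\big(f(x,y),f(x+1,y)\big)\in E_H,\qquad \big(f(x,y),f(x,y+1)\big)\in E_V,$$

whenever the cells involved lie in $Z$.

**Theorem 2.1** ([12]; see also [6, Section 4]). *Deciding whether a tiling exists is NExpTime-complete.*

### 2.3. Common knowledge

Two paths are *connected* if they are linked by a chain in which any two neighbours are indistinguishable to some player. Deleting the last move preserves indistinguishability, and therefore also connectedness.

The players have *mutual knowledge of the state* (MKS) at $\pi$ if every path that is indistinguishable from $\pi$ to some player ends at $\mathrm{last}(\pi)$. Following Aumann [1], they have *common knowledge of the state* (CKS) at $\pi$ if every path connected to $\pi$ ends at $\mathrm{last}(\pi)$. Thus CKS implies MKS. Moreover, if CKS holds at a path, it holds at all connected paths.

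A game graph has *recurring* CKS, or *recurring* MKS, if every play has infinitely many prefixes with the respective property. A *knowledge gap* of length $t$ is a sequence of $t$ consecutive prefixes of a path at which CKS fails.

For histories, these are the notions of [3]. Admitting paths from every reachable state will spare us a comparison between knowledge before and after a restart.

## 3. Characterisation via doubts

Fix a game graph $G$, and set $N:=nm^2$. We write $(u,u')\to_j(v,v')$ if there is a move from $u$ to $v$ and a move from $u'$ to $v'$ that look alike to Player $j$.

Let $H$ be the directed graph on the triples $(i,u,u')\in\{1,\dots,n\}\times V\times V$, with an arc from $(i,u,u')$ to $(j,v,v')$ in either of two cases:

- *keep:* $j=i$ and $(u,u')\to_j(v,v')$;
- *fork:* $(u,u)\to_j(v,v')$.

Think of $u$ as the actual state and of $u'$ as an alternative that Player $i$ considers possible. A keep arc continues this alternative. A fork arc drops it and starts a new one, for any player.

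The triples $(i,v_0,v_0)$ are called *sources*. A *doubt* is a triple $(i,u,u')$ with $u\ne u'$ that is reachable from a source. There are fewer than $N$ doubts.

**Theorem 3.1.** *The following are equivalent.*

- (a) *$G$ has recurring CKS.*
- (b) *$G$ has recurring MKS.*
- (c) *No cycle of $H$ consists of doubts only.*
- (d) *Every knowledge gap, in every path, has length less than $N$.*

*Proof.* The implications (d) ⇒ (a) ⇒ (b) are immediate.

(b) ⇒ (c). If there is a cycle of doubts, then there is an infinite walk $(i_\ell,u_\ell,u'_\ell)_{\ell\ge0}$ from a source that eventually visits only doubts. We construct histories $\pi_\ell\sim^{i_\ell}\rho_\ell$ that end at $u_\ell$ and $u'_\ell$, starting with $\pi_0=\rho_0=v_0$.

Each arc provides two moves that look alike. For a keep arc, append the first move to $\pi_\ell$ and the second to $\rho_\ell$. For a fork arc, append each of them to a copy of $\pi_\ell$. In both cases $\pi_{\ell+1}$ prolongs $\pi_\ell$. So the histories $\pi_\ell$ form a play, on which MKS fails from some round onwards.

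(c) ⇒ (d). Say that a triple $(i,u,u')$ with $u\neq u'$ is *present* at a path $\pi$ if there are paths $\rho\sim^i\rho'$, connected to $\pi$, that end at $u$ and $u'$. Such a triple is a doubt. Indeed, if we prefix $\rho$ and $\rho'$ with the same history leading to their first state, they trace a walk of keep arcs from $(i,v_0,v_0)$. We observe:

> (∗) If CKS fails at $\pi$, and some path connected to $\pi$ ends at $u$, then a doubt of the form $(i,u,w)$ is present at $\pi$.

To see this, take a chain from that path to one that does not end at $u$. The first link at which the last state changes yields the doubt.

Now suppose that CKS fails at $\pi$, and that a doubt $(j,v,v')$ is present at a prolongation of $\pi$ by one move. We claim that this doubt has a predecessor in $H$ that is present at $\pi$. Delete the last moves from its two witnessing paths. What remains are paths $\rho\sim^j\rho'$ connected to $\pi$, and their last states satisfy $(u,u')\to_j(v,v')$.

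- If $u\ne u'$, then $(j,u,u')$ is present at $\pi$ and has a keep arc to $(j,v,v')$.
- If $u=u'$, then by (∗) some $(i,u,w)$ is present at $\pi$, and it has a fork arc to $(j,v,v')$.

Finally, consider a gap of length $t\ge1$. By (∗), some doubt is present at its last path. Applying the claim $t-1$ times, we obtain a walk through $t$ doubts. By (c) they are distinct, so $t<N$. ∎

## 4. Recognising recurring common knowledge

### 4.1. The decision procedure

**Theorem 4.1.** *Deciding whether a game graph has recurring CKS is NLogSpace-complete.*

*Proof.* A node of $H$ can be stored in logarithmic space, and an arc can be tested by scanning pairs of moves. To refute condition (c), guess a walk from a source to a doubt, and then a nonempty walk of doubts that returns to it. Membership follows because NLogSpace is closed under complement.

For hardness, we reduce from non-reachability. Given a directed graph with vertices $x$ and $y$, add two new successors of $y$, and then put a loop on every vertex. View the result as a game graph with initial state $x$, for one player with one action. The two new states share an observation, and every other state has its own. Recurring CKS holds exactly when $y$ is unreachable from $x$. ∎

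### 4.2. The size of gaps

This subsection is not needed for the main result. It explains why our bound $N$ involves the number of players, whereas Theorem 7.4 in the arXiv version of [3] states the bound $m^2$.

**Proposition 4.2.**

- (i) *Under recurring CKS, every gap has length at most $n\binom m2$.*
- (ii) *For all $n\ge1$ and $k\ge2$, there is a game graph for $n$ players, with $k+4n+2$ states and recurring CKS, in which some history has a gap longer than $n\binom k2$.*

*Proof.* (i) Call $(i,u',u)$ the *mirror image* of $(i,u,u')$. A keep arc remains an arc when both ends are mirrored, and a fork arc remains one when its target is mirrored.

Suppose that a walk of doubts leads from a node to its mirror image. If it uses a fork arc, mirror all nodes after the last such arc. Otherwise, append a mirrored copy of the walk. Either way we obtain a closed walk of doubts, contrary to (c). So the walk constructed in the proof of Theorem 3.1 contains at most one doubt for each player and each unordered pair of distinct states.

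(ii) Take a set $X$ of $k$ states and list its two-element subsets as $\{x_r,y_r\}$, for $r=1,\dots,K$ with $K=\binom k2$. Add an initial state $q_0$, a sink, and states $p_j,p'_j,q_j,q'_j$ for $j=1,\dots,n$. Every player has the actions $1,\dots,K$. For all $j$ and all $r<K$, there are moves

- from $q_{j-1}$ to $p_j$ and to $p'_j$, from $p_j$ to $x_1$, and from $p'_j$ to $y_1$, on every profile;
- from $x_r$ to $x_{r+1}$ and from $y_r$ to $y_{r+1}$, on the profile $(r,\dots,r)$;
- from $x_K$ to $q_j$ and from $y_K$ to $q'_j$, on the profile $(K,\dots,K)$.

Where no move is listed for a state and a profile, the play goes to the sink. Player $j$ has one observation for each of the sets $X$, $\{p_j,p'_j\}$ and $\{q_j,q'_j\}$, and a separate one for every other state.

Concatenate, for $j=1,\dots,n$, the sequences

$$(j,p_j,p'_j),\ (j,x_1,y_1),\ \dots,\ (j,x_K,y_K),\ (j,q_j,q'_j).$$

The resulting list is a walk in $H$ that starts at a successor of a source. As in the proof of (b) ⇒ (c), it yields a history with a gap of length $n(K+2)$.

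It remains to verify (c). The relation $(u,u)\to_j(v,v')$ with $v\ne v'$ holds only for $u=q_{j-1}$ and $\{v,v'\}=\{p_j,p'_j\}$. Further, a keep arc from a listed doubt to another doubt can only lead to the next entry. This is because $x_r$ and $y_r$ can both avoid the sink with moves that look alike only on action $r$, and $q'_j$ always leads to the sink. Hence, up to mirroring, the list contains all doubts, and every arc between doubts advances in the list. ∎

Thus the bound $m^2$ holds for one or two players, but fails for three: with $k=70$ we obtain $84$ states and a gap of length $7251>84^2$. The discrepancy arises because the automaton of [3, Proposition 7.2] may change the player while it continues the same alternative. Recording the player repairs this, and the three main statements of [3] are unaffected.

## 5. Strategy synthesis

**Theorem 5.1.** *Consider parity games with recurring CKS.*

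- (i) *The existence of a joint winning strategy is NExpTime-complete.*
- (ii) *If a joint winning strategy exists, then there is one in which each player uses an automaton with at most $(m+1)^{nm^2}$ states. It can be constructed in 2-ExpTime.*

We begin with the lower bound, following [6]. Given a tiling instance, a *test* is a triple $(z^1,z^2,R)$, with $z^1,z^2\in Z$, of one of four kinds:

- $z^1=z^2$, and $R$ is equality on $D$;
- $z^1=z^2=(0,0)$, and $R=\{(d_0,d_0)\}$;
- $z^2=z^1+(1,0)$, and $R=E_H$;
- $z^2=z^1+(0,1)$, and $R=E_V$.

Two maps $f^1,f^2\colon Z\to D$ satisfy $(f^1(z^1),f^2(z^2))\in R$ for all tests if, and only if, they are equal and form a tiling.

Let $L$ have $k$ bits. Write each coordinate with $k$ bits, least significant first, and read the two cells in parallel as a word of length $2k$ over $\{0,1\}^2$. For each kind of test, an acyclic automaton with $O(k)$ states accepts exactly the corresponding words. It stores the position, the last letter, a carry bit, and the status of the comparisons with $L$. Merge the initial states of the four automata and delete all states that lie on no accepting run.

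We turn this into a game for two players whose actions are the elements of $D$. The transitions are moves on every action profile, and Player $i$ observes the $i$-th bit of the last letter. From an accepting state for a test with relation $R$, the profile $(d^1,d^2)$ leads to a sink $\oplus$ if it belongs to $R$, and to a sink $\ominus$ otherwise. The sinks and the initial state have observations of their own. The priority is $1$ at $\ominus$ and $0$ elsewhere.

The construction takes polynomial time. Every play reaches an observable sink, so CKS recurs. Under any strategy, the decisive action of Player $i$ is a function $f^i$ of the cell $z^i$, and every function arises in this way. Hence the players can win exactly when a tiling exists. By Theorem 2.1, the problem is NExpTime-hard, already for two players and an observable safety condition.

### 5.1. Restarting a strategy

For the upper bounds, fix a joint winning strategy $s$. Let $T$ be the set of histories that follow $s$, and let $U$ be the set of their last states.

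We will choose, for each $v\in U$, a representative $\pi_v\in T$ that ends at $v$. Given such a choice, a path $\tau$ is *admissible* if it starts at some $v\in U$ and $\pi_v\tau\in T$. The following lemma makes no assumption about knowledge.

**Lemma 5.2.** *The representatives can be chosen so that every play that is a concatenation of nontrivial admissible paths is winning.*

*Proof.* For a nontrivial path $\tau$, let $\gamma(\tau)$ be the least priority on $\tau$ after its first state. For each odd priority $c$, define a relation on $T$ by setting $\pi\succ_c\pi\tau$ whenever $\tau$ is nontrivial and $\gamma(\tau)=c$. An infinite descending chain would form a losing play that follows $s$. So the relation is well founded, and it has an ordinal rank function

$$r_c(\pi)=\sup\{\,r_c(\pi')+1 : \pi\succ_c\pi'\,\}.$$

If $\pi\tau\in T$ and $\gamma(\tau)\ge c$, then $\pi\tau\succ_c\pi'$ implies $\pi\succ_c\pi'$. Therefore,

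$$r_c(\pi\tau)\le r_c(\pi)\quad\text{if }\gamma(\tau)\ge c,\qquad\text{strictly if }\gamma(\tau)=c. \tag{1}$$

Let $R_c(\pi)$ be the tuple of ranks $r_d(\pi)$ for the odd priorities $d\le c$, listed by increasing $d$. We compare tuples lexicographically, which is a well-order. Among the histories in $T$ that end at $v$, choose $\pi_v$ to minimise the tuple of all ranks. Then $\pi_v$ also minimises each initial segment $R_c$.

Consider a play $\tau_1\tau_2\cdots$ composed of nontrivial admissible paths, where $\tau_k$ leads from $w_k$ to $w_{k+1}$. Suppose that the least priority $c$ visited infinitely often is odd. For all large $k$ we have $\gamma(\tau_k)\ge c$, and hence

$$R_c(\pi_{w_{k+1}})\ \le\ R_c(\pi_{w_k}\tau_k)\ \le\ R_c(\pi_{w_k}).$$

The first inequality holds by minimality and the second by (1). The second is strict whenever $\gamma(\tau_k)=c$, which happens infinitely often. This is impossible in a well-order. ∎

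### 5.2. Finite-state strategies

Common knowledge of the state lets the players agree on when to restart and from which representative.

**Proposition 5.3.** *If a parity game with recurring CKS has a joint winning strategy, then it has a winning profile of automata with at most $(m+1)^N$ states each.*

*Proof.* Choose representatives as in Lemma 5.2. We first describe a central controller. It stores an admissible path $\tau$, initially the trivial path $v_0$. In each round, with $v$ denoting the first state of $\tau$, it does the following:

1. It plays the action profile $s(\pi_v\tau)$.
2. It appends the resulting move to $\tau$.
3. If CKS holds at the extended path, it replaces this path by the trivial path at its last state.

These operations preserve admissibility. At the start of a round, CKS fails at every nontrivial prefix of the stored path, including the path itself. By Theorem 3.1(d), the stored path then has length less than $N$.

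This has two consequences. Firstly, the controller restarts infinitely often, so each of its plays is winning by Lemma 5.2. Secondly, at most $(m+1)^N$ paths can be stored at the start of a round, because an admissible path is determined by its sequence of states.

We claim that Player $i$ can run the controller knowing only the $\sim^i$-class of the stored path. Let $\tau\sim^i\sigma$ be two such paths, with common first state $v$. Then $\pi_v\tau\sim^i\pi_v\sigma$, so step 1 gives Player $i$ the same action for both. If the player then receives the same observation, the paths obtained in step 2 are again indistinguishable. So either CKS fails at both, or it holds at both and they end at the same state. In either case, the paths stored after step 3 are indistinguishable.

Thus the class determines the action of Player $i$, and the class together with the next observation determines the next class. This defines an automaton with at most $(m+1)^N$ states; transitions that never arise are set arbitrarily. By induction on the rounds, every play that follows these $n$ automata is a play of the controller, and is therefore winning. ∎

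### 5.3. Complexity

It now suffices to search among automata of bounded size, as in bounded synthesis [16]. Neither the ranks nor the paths with CKS have to be computed.

Set $M=(m+1)^N$. A profile of automata with at most $M$ states each has a description of exponential length. Its product with $G$ is a graph with at most $mM^n$ nodes, which is still exponential in the size of the input. The infinite walks from the initial node correspond to the plays that follow the profile. So the profile fails to win exactly when some reachable node of odd priority $c$ lies on a cycle whose priorities are all at least $c$. This can be checked in time polynomial in the size of the product.

By Proposition 5.3, guessing a profile and checking it decides the problem in NExpTime. Checking all profiles in turn finds a winning one, if there is any, in doubly exponential time. This completes the proof of Theorem 5.1. ∎

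### 5.4. Conditions given by automata

A colouring of the states is *observable* if, for each player, states with the same observation have the same colour.

**Corollary 5.4.** *Theorem 5.1 also holds for winning conditions given by a deterministic parity automaton over an observable colouring. If the automaton has $h$ states, then $m$ is replaced by $mh$ in the memory bound.*

*Proof.* Form the product with states $(v,q)$, where $q$ is the automaton state after reading the colours up to and including that of $v$. Give $(v,q)$ the observations of $v$ and the priority of $q$. Histories and plays of the two games correspond bijectively, and the correspondence preserves indistinguishability and winning.

Connected histories carry the same sequence of colours, so they reach the same automaton state. Hence the product has recurring CKS, and Theorem 5.1 applies to it. Hardness was already shown for an observable safety condition. ∎

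## 6. Conclusion

The theorem of Berwanger and Mathew rests on two independent facts. A lack of common knowledge can be traced backwards through a graph with $nm^2$ nodes, and a winning parity strategy can be restarted from suitable representatives at arbitrary moments. The first fact does not involve the winning condition, and the second does not involve knowledge. They meet only in Proposition 5.3.

Compared with [3], the proof needs no compactness argument, no fork trees, and no translation of strategies between games. The ranking arguments of [4] and [7] operate on whole structures of indistinguishable histories, which suits their settings, where the state need not become common knowledge. Under recurring common knowledge, one history for each state is enough.
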